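# The largest degrees in growing random trees: universality and the $n/\log\log n$ law of condensation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the largest degrees of growing random trees in two regimes.

The first is that of a general branching tree with a Malthusian parameter. If the first vertex to reach a high degree is not one of the first few vertices, then the largest degrees behave like the largest of $n$ independent samples from the limiting degree distribution. This proves the universality conjecture of Eslava, Lodewijks and Ortgiese for weighted recursive trees. It also covers unbounded weights and sublinear preferential attachment.

The second is the condensation phase of the Bianconi–Barabási tree, which has no Malthusian parameter. There the maximum degree is of order $n/\log\log n$, with an explicit Fréchet limit. Nevertheless, almost surely, a single vertex holds asymptotically the entire condensate along a sequence of exceptional times. We also find the shape of the condensate and the growth rate of the population.

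## 1. Introduction

### 1.1 Setting

Vertices have i.i.d. *lives* $\omega_1,\omega_2,\dots$. A life specifies the ages $0<T_1<T_2<\cdots$ at which the vertex has children. These may be infinite from some point on, and no $T_k$ has a finite atom. A life may carry other data, such as a weight. It also carries an independent uniform variable $V\in(0,1)$, used to break ties. Put $\xi(x)=\#\{k\ge1:T_k\le x\}$ for $x\in\mathbb R$.

Vertex 1 is born at time $\tau_1=0$, and vertices are labelled in order of birth. Let $\mathcal F_j=\sigma(\omega_1,\dots,\omega_j)$. The birth time $\tau_j$ of vertex $j$ is $\mathcal F_{j-1}$-measurable, so it is independent of $\omega_j$. We use this fact throughout.

Let $N(t)=\#\{j:\tau_j\le t\}$. In the tree formed by the first $n$ vertices, vertex $j$ has $\deg_n(j)=\xi_j(\tau_n-\tau_j)$ children. We call this its degree, and write $\Delta_n=\Delta_n^{(1)}\ge\Delta_n^{(2)}\ge\cdots$ for the ordered degrees.

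These are the Crump–Mode–Jagers trees. If each vertex gives birth at a rate depending on its weight and its current degree $k$, then each new vertex chooses its parent with probability proportional to that rate. The main examples are:

* the **weighted recursive tree**, with rate $W$, where $W>0$ is a random weight;
* **preferential attachment**, with rate $f(k)>0$;
* the **Bianconi–Barabási tree**, with rate $F\cdot(k+1)$, where the random fitness $F\in(0,1)$ has essential supremum 1.

For the last model we write $\eta=1-F$ and $m=\mathbb E[F/\eta]$.

### 1.2 Previous results

**Weighted recursive trees.** Addario-Berry and Eslava [1] found the Poisson limit of the largest degrees for constant weights. Lodewijks and Ortgiese [14] found the first order of $\Delta_n$ for bounded weights and for several classes of unbounded weights. Eslava, Lodewijks and Ortgiese [10] obtained the Poisson limit for bounded weights with an atom at the top, under a condition near zero, and for two explicit families of densities. They conjectured that it holds for every bounded weight distribution [10, end of §4]. Lodewijks [13] studied the labels of these vertices.

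**Preferential attachment.** Under regularity assumptions, the vertex of maximal degree is eventually fixed exactly when $\sum f(k)^{-2}<\infty$; see [8] for a related model and [2, 12] for trees. When the sum diverges, Banerjee and Bhamidi [2] found two terms in the expansion of $\Delta_n$, but no limit law.

**The Bianconi–Barabási tree.** For $m>1$, limit laws for the largest degree are known under regularity assumptions on $F$ [7, 15]. For $m<1$, a fraction $1-m$ of all edges attaches to vertices whose fitness tends to 1 [5, 9]. This fraction is the *condensate*.

Bianconi and Barabási [3] predicted that in this phase the fittest vertex holds a positive fraction of the edges ("winner takes all"). Borgs, Chayes, Daskalakis and Roch [5] asked for an exact quantitative description of the phase. The best result I know of is due to Dereich, Mailler and Mörters [7]. Under condition (C) below they proved that $\Delta_n/n\to0$ in probability. They also found a Poisson limit for the largest degrees under a random normalisation, whose size relative to $n$ was not determined. The order of $\Delta_n$, the shape of the condensate and the growth of $N(t)$ beyond $e^{t+o(t)}$ were left open. Dereich [6] studied the condensate in a variant with a deterministic normalisation.

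### 1.3 Universality in the Malthusian regime

We use the standard assumption:

**(M)** For some $\alpha>0$, the variable $A=\sum_k e^{-\alpha T_k}$ satisfies $\mathbb EA=1$ and $\mathbb E[A\log^+A]<\infty$, and $\mathbb E\sum_kT_ke^{-\alpha T_k}<\infty$. Moreover, $q_k:=\mathbb Ee^{-\alpha T_k}>0$ for all $k$.

By Nerman's theorem [16, §§1–3], $e^{-\alpha t}N(t)$ then converges in $L^1$ to a variable $\mathcal W$ that is almost surely positive on survival. Write $\mathbb P^*$ for the law conditioned on survival.

Let $U$ be exponential with rate $\alpha$, independent of $\omega$. The limiting degree distribution is the law of $\xi(U)$, and $\mathbb P(\xi(U)\ge k)=q_k$. The function $q(x)=\mathbb P(\xi(U)+V\ge x)$ is the linear interpolation of $(q_k)$, with $q_0=1$.

**Theorem 1.** *Assume (M). The following are equivalent.*

* *(i) $L_k:=e^{-\alpha T_k}/q_k\to0$ in probability.*
* *(ii) The label of the first vertex to reach degree $k$ tends to infinity in $\mathbb P^*$-probability.*

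*When they hold, so do the following.*

*(a) Under $\mathbb P^*$, the points $n\,q(\deg_n(j)+V_j)$, $j\le n$, converge in distribution to a unit-rate Poisson process on $[0,\infty)$. In particular,*
$$\sup_k\big|\mathbb P^*(\Delta_n<k)-e^{-nq_k}\big|\to0 .$$

*(b) Let $I_n$ maximise $\deg_n(j)+V_j$ over $j\le n$. Let $(\omega^*,U^*)$ maximise $\xi(U)+V$ among $n$ independent copies of $(\omega,U)$. Then, with $\mathcal B$ ranging over all measurable sets of lives,*
$$\sup_{\mathcal B,u}\big|\mathbb P^*(\omega_{I_n}\in\mathcal B,\ \tau_n-\tau_{I_n}\ge u)-\mathbb P(\omega^*\in\mathcal B,\ U^*\ge u)\big|\to0 .$$

**Corollary 2.** *Conclusions (a) and (b) hold for the following models.*

1. *Every weighted recursive tree with $\mathbb E[W\log^+W]<\infty$.*

   *In particular, let $W$ have essential supremum 1, put $\theta=1+\mathbb EW$, and define $b_n$ by $\mathbb E[(W/(W+\mathbb EW))^{b_n}]=1/n$. Along any subsequence with $b_n-\lfloor b_n\rfloor\to\varepsilon$, the points $\deg_n(j)-\lfloor b_n\rfloor$ converge to a Poisson process on $\mathbb Z\cup\{\infty\}$ with mean $\theta^{\varepsilon-i}$ on $[i,\infty]$. This is the conjecture of [10].*

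2. *Preferential attachment with $f(k)=o(k)$ and $\sum f(k)^{-2}=\infty$.*

   *In particular, let $f(k)=(k+1)^\gamma$ with $0<\gamma\le\frac12$, and let $b_n=\min\{k:nq_k\le1\}$. Then $\alpha(\Delta_n-b_n)/b_n^\gamma$ converges to the standard Gumbel law.*

3. *Every Bianconi–Barabási tree with $m>1$, or with $m=1$ and $\mathbb E\eta^{-2}<\infty$.*

### 1.4 The condensation phase

Our assumption is that of [7]:

**(C)** $m<1$, and $x\mapsto\mathbb P(\eta\le x)$ is regularly varying at 0 with index $a>1$.

Put $h(t)=\mathbb Ee^{-\eta t}$. By Karamata's theorem, $h(t)\sim\Gamma(a+1)\,\mathbb P(\eta\le1/t)$, so $h$ is regularly varying with index $-a$. We refer to [4] for Karamata's theorems and Potter's bounds.

**Theorem 3.** *Consider the Bianconi–Barabási tree under (C).*

*(a) (Largest degrees.) Let $P_1<P_2<\cdots$ be the points of a unit-rate Poisson process, and put $\kappa=(1-m)(1-1/a)$. For every $r$,*
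$$\frac{\log\log n}{n}\big(\Delta_n^{(1)},\dots,\Delta_n^{(r)}\big)\xrightarrow{\ d\ }\Big(\frac{\kappa}{P_1},\dots,\frac{\kappa}{P_r}\Big).$$

*(b) (The winner takes all infinitely often.) Almost surely, $\displaystyle\limsup_{n\to\infty}\Delta_n/n=1-m$.*

*(c) (Shape of the condensate.) For $x\in(0,\infty]$ and $y\in(1,\infty]$, not both infinite,*
$$\frac1n\sum_{\substack{j\le(\log n)^{ay}\\ \eta_j\le x/\log n}}\deg_n(j)\xrightarrow{\ \mathbb P\ }(1-m)\,(1-y^{1-a})\int_0^x\frac{u^{a-1}e^{-u}}{\Gamma(a)}\,du .$$

*(d) (Growth.) Let $g(t)=e^{-t}N(t)$ and $\sigma(t)=\log(1/h(t))$. Almost surely $g(t)=t^{-a+o(1)}$. Moreover,*
$$\frac{g(t)}{h(t)\,\sigma(t)\,g(\sigma(t))}\xrightarrow{\ \mathbb P\ }\frac1{(1-m)(a-1)} .$$

For example, the fitness density $a(1-x)^{a-1}$ gives $m=1/(a-1)$. For $a>2$ we obtain
$$\mathbb P\Big(\Delta_n\le\frac{zn}{\log\log n}\Big)\to\exp\Big(-\frac{1-2/a}{z}\Big).$$

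Part (b) shows that the convergence $\Delta_n/n\to0$ of [7] is not almost sure. The prediction of [3] fails at typical times but holds at exceptional ones.

When $h(t)\asymp t^{-a}$, iterating (d) gives a correction for every iterated logarithm $\log_rt$:
$$N(t)=e^t\,t^{-a}\,(\log t\cdots\log_{r-1}t)^{1-a}\,(\log_rt)^{1-a+o_{\mathbb P}(1)} .$$

Sections 2 and 3 treat the Malthusian regime. Sections 4–6 prove Theorem 3 and are independent of them.

## 2. Proof of Theorem 1

We reveal lives in order of birth, as Nerman [16] does, and apply the compensator method of Poisson approximation (see Freedman [11]). This requires no estimates of joint degree probabilities. In this section $g(t)=e^{-\alpha t}N(t)$.

**Proposition 4.** *Assume (M). Let $R_n(\omega)\in[0,\infty]$ satisfy*
$$\sup_nn\,\mathbb Ee^{-\alpha R_n}<\infty,\qquad ne^{-\alpha R_n}\to0\ \text{ in probability}.\tag{1}$$
*Let $f_n(\omega,u)\ge0$ be measurable, nondecreasing and right-continuous in $u\in\mathbb R$, and zero for $u<R_n(\omega)$. Then*
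$$\mathbb E^*\exp\Big(-\sum_{j\le n}f_n(\omega_j,\tau_n-\tau_j)\Big)-\big(\mathbb Ee^{-f_n(\omega,U)}\big)^n\to0 .$$

*Proof.* Put $\varphi_n(u)=\mathbb E[1-e^{-f_n(\omega,u)}]$ and $\lambda_n=n\mathbb E\varphi_n(U)\le n\mathbb Ee^{-\alpha R_n}$. Passing to a subsequence, assume $\lambda_n\to\lambda$. We must show that the first expectation tends to $e^{-\lambda}$. Let $t_n=\alpha^{-1}\log n$. For fixed $y\in\mathbb R$ set
$$X_n(y)=\sum_jf_n(\omega_j,t_n+y-\tau_j),\qquad p_j=\varphi_n(t_n+y-\tau_j).$$
Each $p_j$ is $\mathcal F_{j-1}$-measurable, and $\sup_jp_j\le\mathbb P(R_n\le t_n+y)\to0$ by (1).

*The compensator.* The measure $\pi_n(du)=ne^{-\alpha u}\,d\varphi_n(u)$ has mass $\lambda_n$, and
$$\sum_jp_j=\int N(t_n+y-u)\,d\varphi_n(u)=e^{\alpha y}\int g(t_n+y-u)\,\pi_n(du).$$
For each fixed $K$ and large $n$,
$$\pi_n\big((t_n-K,\infty)\big)\le n\,\mathbb P\big(U\ge\max(R_n,t_n-K)\big)=\mathbb E\min\big(ne^{-\alpha R_n},e^{\alpha K}\big)\to0 .$$
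Since $g$ is bounded in $L^1$ and $g(t)\to\mathcal W$ in $L^1$, it follows that $\sum_jp_j\to\Lambda:=\lambda e^{\alpha y}\mathcal W$ in $L^1$.

*Deterministic times.* Fix $K$ and let
$$M_n=\prod_{j:\ p_1+\dots+p_j\le K}\frac{e^{-f_n(\omega_j,t_n+y-\tau_j)}}{1-p_j}.$$
The partial products form a martingale, bounded by $e^{2K}$ for large $n$. Each fixed factor tends to 1 in probability, so $\mathbb E[M_n\mid\mathcal F_\ell]\to1$ in $L^1$ for every $\ell$. By approximation in $L^1$, $\mathbb E[HM_n]\to\mathbb EH$ for every bounded $\mathcal F_\infty$-measurable $H$.

On $\{\Lambda<K\}$ we have $e^{-X_n(y)}-e^{-\Lambda}M_n\to0$ in probability. Replace $H$ by $He^{-\Lambda}\mathbf 1_{\{\Lambda<K\}}$ and then let $K\to\infty$. This gives
$$\mathbb E\big[He^{-X_n(y)}\big]\to\mathbb E\big[H\exp(-\lambda e^{\alpha y}\mathcal W)\big].\tag{2}$$

*The time $\tau_n$.* We have $N(t_n+y)/n\to e^{\alpha y}\mathcal W$ in probability for each $y$. Hence, on survival, $\tau_n-t_n\to y_*:=-\alpha^{-1}\log\mathcal W$ in probability.

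Fix $\varepsilon>0$ and $i\in\mathbb Z$. On $\{i\varepsilon\le y_*<(i+1)\varepsilon\}$, the sum in the proposition lies between $X_n((i-1)\varepsilon)$ and $X_n((i+2)\varepsilon)$, except with vanishing probability. Apply (2) with $H$ the indicator of this event, and sum over $i$. Every limit point of the first expectation lies between $\exp(-\lambda e^{2\alpha\varepsilon})$ and $\exp(-\lambda e^{-2\alpha\varepsilon})$. Let $\varepsilon\to0$. ∎

**(i) implies (a).** Fix $z>0$. Define $x=k+y$, with $k$ an integer and $0\le y<1$, by $q(x)=z/n$. Then $k\to\infty$. Let $R_{n,z}$ equal $T_k$ if $V\ge y$, and $T_{k+1}$ otherwise. Thus $nq(\xi(u)+V)\le z$ exactly when $u\ge R_{n,z}$, and $n\mathbb Ee^{-\alpha R_{n,z}}=z$.

Since $q(x)\ge\max((1-y)q_k,q_{k+1})$,
$$\mathbb P\big(e^{-\alpha R_{n,z}}>\varepsilon q(x)\big)\le(1-y)\,\mathbb P\big(L_k>\varepsilon(1-y)\big)+\mathbb P(L_{k+1}>\varepsilon).$$
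The first term on the right is at most $\mathbb E\min(1,L_k/\varepsilon)$, so (1) holds.

Apply Proposition 4 to nonnegative linear combinations of finitely many indicators $\mathbf 1\{u\ge R_{n,z_i}\}$. The numbers of points in the intervals $[0,z_i]$ then have the same joint limit as for $n$ independent copies of $nq(\xi(U)+V)$. These copies are uniform on $(0,n)$, which gives the Poisson limit. Finally, $\Delta_n\ge k$ exactly when the smallest point is at most $nq_k$. Convergence to a continuous distribution function is uniform, so (a) follows.

**(i) implies (b).** Take arbitrary sequences $\mathcal B_n$ and $u_n$. Let $R'_{n,z}$ equal $\max(R_{n,z},u_n)$ on $\mathcal B_n$ and $\infty$ elsewhere. For $z\in\{\varepsilon,2\varepsilon,\dots,K\}$, count the vertices whose age is at least $R_{n,z}$, and those whose age is at least $R'_{n,z}$.

The corresponding vector of counts for the independent sample is tight. By Proposition 4, the laws of the two integer-valued vectors therefore differ by $o(1)$ in total variation. In both models, except with probability $O(e^{-K}+K\varepsilon)+o(1)$, the smallest point is at most $K$ and is alone in its grid cell. In that case the counts determine whether its vertex has life in $\mathcal B_n$ and age at least $u_n$. Let $\varepsilon\to0$ and then $K\to\infty$.

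**(i) implies (ii).** Take $n=\lceil K/q_k\rceil$. By (a), $\mathbb P^*(\Delta_n\ge k)\to1-e^{-K}$. The sequence $\tau_n-\alpha^{-1}\log(1/q_k)$ is tight under $\mathbb P^*$, whereas (i) says that $T_k-\alpha^{-1}\log(1/q_k)\to\infty$ in probability. So $\mathbb P^*(\deg_n(j)\ge k)\to0$ for each fixed $j$. Let $K\to\infty$.

**(ii) implies (i).** Suppose $\mathbb P(L_k\ge c)\ge c>0$ along a subsequence, and put $t=\alpha^{-1}\log(1/(cq_k))$. Say that $j$ *succeeds* if it has degree at least $k$ at time $t$. The root succeeds with probability at least $c$.

Let $p_j$ be the probability that $j$ succeeds given $\mathcal F_{j-1}$. It is nonincreasing in $j$. As above, $\Lambda_k=\sum_jp_j$ is the integral of $g$ against a deterministic measure of mass at most $1/c$. The path $g$ is continuous and convergent in $L^1$ on $[0,\infty)$, so its range is relatively compact in $L^1$. Hence $\sup_k\mathbb E\Lambda_k<\infty$, and $\mathbb E[\Lambda_k\mid\mathcal F_\ell]\to\Lambda_k$ in $L^1$ as $\ell\to\infty$, uniformly in $k$. Choose first $K$ and then $\ell\ge2K$ so that, for all $k$,
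$$\mathbb P\big(\mathbb E[\Lambda_k|\mathcal F_\ell]>K-1\big)\le\frac c2,\qquad\mathbb P\big(|\Lambda_k-\mathbb E[\Lambda_k|\mathcal F_\ell]|>1\big)\le\frac c4e^{-2K}.$$

Let $\mathcal I=\{j>\ell:p_1+\dots+p_j\le K\}$. On $\mathcal I$ we have $p_j\le K/j\le\frac12$. The product $\prod_{j\in\mathcal I}\mathbf 1\{j\text{ fails}\}/(1-p_j)$ is at most $e^{2K}$ and has mean 1 given $\mathcal F_\ell$. So, given $\mathcal F_\ell$, all of $\mathcal I$ fails with probability at least $e^{-2K}$.

Consequently, with probability at least $ce^{-2K}/4$, the root succeeds and no $j>\ell$ does. The probability that the root has at least $k$ children and the tree is finite tends to zero. This contradicts (ii). ∎

## 3. Proof of Corollary 2

**1.** Given $W$, the $T_k$ form a Poisson process of rate $W$. So $\alpha=\mathbb EW$ and $q_k=Q(k)$, where $Q(x)=\mathbb E[(W/(W+\alpha))^x]$. Also $\mathbb E\sum T_ke^{-\alpha T_k}=1/\alpha$. Given $W$, the variable $A$ has mean $W/\alpha$ and variance $W/(2\alpha)$. Jensen's inequality under the size-biased law gives
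$$\mathbb E[A\log(1+A)\mid W]\le\frac W\alpha\log\Big(\frac32+\frac W\alpha\Big),$$
so (M) holds.

Given $W$, the density of $T_k$ is at most $CW/\sqrt k$. By dominated convergence, $\mathbb P(\varepsilon\le L_k\le K)\to0$ for all $0<\varepsilon<K$. Since $\mathbb P(L_k>K)\le1/K$, condition (i) holds.

If $W$ has essential supremum 1, its law tilted by $(W/(W+\alpha))^x$ concentrates at 1 as $x\to\infty$. Hence $Q(x+y)/Q(x)\to\theta^{-y}$, locally uniformly in $y$. Thus $nq_{\lfloor b_n\rfloor+i}\to\theta^{\varepsilon-i}$, and (a) gives the claim.

**2.** For every $\lambda>0$, the quantity $\mathbb Ee^{-\lambda T_k}=\prod_{i<k}f(i)/(f(i)+\lambda)$ decays faster than any power of $k$. Its sum over $k\ge1$ is continuous in $\lambda$ and decreases from $\infty$ to $0$. So $\alpha$ exists and $\mathbb E\sum T_ke^{-\alpha T_k}<\infty$. Minkowski's inequality gives $\mathbb EA^2<\infty$. Finally,
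$$\mathbb E\sqrt{L_k}=\prod_{i<k}\Big(1-\frac{\alpha^2}{(2f(i)+\alpha)^2}\Big)^{1/2}\to0 .$$
For $f(k)=(k+1)^\gamma$ we have $q_k=\prod_{i=1}^k(1+\alpha i^{-\gamma})^{-1}$. So $nq_k\to e^{-x}$ when $k=b_n+xb_n^\gamma/\alpha+O(1)$.

**3.** There is $\alpha\ge1$ with $\mathbb EA=\mathbb E[F/(\alpha-F)]=1$, and $\mathbb E\sum T_ke^{-\alpha T_k}=\mathbb E[F/(\alpha-F)^2]<\infty$. We have $A=\alpha\int e^{-\alpha x}\xi(x)\,dx$ and $\mathbb E[\xi(x)^2\mid F]\le2e^{2Fx}$. Hence $\mathbb EA^2\le2\alpha^2\,\mathbb E(\alpha-F)^{-2}<\infty$.

Almost surely $e^{-\alpha T_k}=k^{-\alpha/F+o(1)}$. Since $F$ has essential supremum 1, this gives $q_k\ge k^{-\alpha-o(1)}$. As $F<1$, we get $L_k\to0$. ∎

## 4. An almost sure representation of the condensate

From now on we assume (C). We write $\xi(x)=Y(Fx)-1$ for $x\ge0$, where $Y$ is a rate-one Yule process independent of $F$.

The martingale $e^{-y}Y(y)$ converges to a standard exponential variable $\zeta$, and $\mathbb E(e^{-y}Y(y)-\zeta)^2=e^{-y}$. By Doob's inequality on unit intervals,
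$$B=1+\sup_{y\ge0}e^{-3y/4}|Y(y)-\zeta e^y|$$
has a finite second moment. The pair $(\zeta,B)$ is independent of $F$, and
$$|e^{-x}\xi(x)-\zeta e^{-\eta x}|\le Be^{-x/4}\qquad(x\ge0).\tag{3}$$

Let $g(t)=e^{-t}N(t)$ and define
$$w_j=e^{-\tau_j},\qquad Z=\sum_jw_j,\qquad X_j(t)=\zeta_je^{-\eta_jt},\qquad S(t)=\sum_jw_jX_j(t).$$
We will show that $e^tS(t)$ is, to leading order, the number of edges in the condensate at time $t$.

Put $\bar\xi(x)=\mathbb E\xi(x)$. For $x\ge0$ we have $\bar\xi(x)=e^xh(x)-1$ and $\bar\xi'(x)=e^x\rho(x)$, where
$$\rho(x)=\mathbb E[Fe^{-\eta x}]\le h(x),\qquad\int_0^\infty\rho=m .$$
Generation $i$ contributes $m^i$ to $\mathbb EZ$. So $\mathbb EZ=1/(1-m)$ and $\mathbb ES(t)=h(t)/(1-m)$. We also have $g\le Z$, $\int_0^\infty g=Z$, and
$$e^{-t}\sum_j\bar\xi(t-\tau_j)=\int_0^t\rho(x)g(t-x)\,dx=:(\rho*g)(t).\tag{4}$$

We use three elementary facts.

**(F1)** For $0\le x\le t/2$,
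$$0\le e^{-\eta(t-x)}-e^{-\eta t}\le\frac{2x}te^{-\eta t/4},\qquad\eta e^{-\eta(t-x)}\le\frac2te^{-\eta t/4}.$$

**(F2)** A nonnegative nonincreasing process with mean at most $t^{-b+o(1)}$ is almost surely at most $t^{-b+o(1)}$. This follows from Markov's inequality and the Borel–Cantelli lemma along $t=2^i$.

**(F3)** Let $b>0$ and let $\phi\ge0$ be locally bounded. If
$$\phi(t)\le\int_0^{t/2}\rho(x)\phi(t-x)\,dx+O(t^{-b}),$$
then $\phi(t)=O(t^{-b})$. Indeed, $\int_0^{t/2}\rho(x)(t/(t-x))^b\,dx\to m$ by dominated convergence. So $\Phi(T)=\sup_{t\le T}t^b\phi(t)$ satisfies $\Phi(T)\le\frac{1+m}2\Phi(T)+O(1)$.

Set $\delta=\min(1,a-1)$ and
$$\Psi(t)=\int_0^\infty g(y)\min(1,y/t)\,dy\ \ge\ \sum_jw_j\min(1,\tau_j/t).$$

**Lemma 5.** *Almost surely, $\tau_j\sim\log j$ and $S(t)=t^{-a+o(1)}$. Moreover $\Psi(t)\le t^{-\delta+o(1)}$, both in mean and almost surely.*

*Proof.* We have $N(t)\le Ze^t$. For each $\varepsilon>0$, some vertex has fitness above $1-\varepsilon$, and its children alone give $N(t)\ge e^{(1-\varepsilon)t}$ eventually. So $\tau_j\sim\log j$.

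The upper bound on $S$ follows from (F2). For the lower bound, take $t=2^i$. The probability that no $j\le t^{a+\varepsilon}$ has both $\eta_j\le1/t$ and $\zeta_j\ge1$ is at most $\exp(-t^{\varepsilon+o(1)})$, which is summable. Such a vertex gives $S(t)\ge w_j/e\ge t^{-a-\varepsilon-o(1)}$. Monotonicity extends this to all $t$.

Since $N(t)=1+\sum_j\xi_j(t-\tau_j)$, identity (4) shows that $\bar g=\mathbb Eg$ satisfies
$$\bar g(t)=e^{-t}+(\rho*\bar g)(t)\le\int_0^{t/2}\rho(x)\bar g(t-x)\,dx+e^{-t}+\frac{h(t/2)}{1-m}.$$
By (F3), $\bar g(t)\le t^{-a+o(1)}$. Integration bounds $\mathbb E\Psi$, and (F2) bounds $\Psi$. ∎

Call a quantity *negligible* if its absolute value is almost surely at most $t^{-a-\delta+o(1)}$. Call $j$ *early* at time $t$ if $\tau_j\le s:=\lfloor t\rfloor/2$, and *late* otherwise. Put $d_j(t)=e^{-t}\xi_j(t-\tau_j)$.

**Proposition 6.** *The following four quantities are negligible:*
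$$\sum_{j\text{ early}}|d_j(t)-w_jX_j(t)|,\qquad\sum_{j\text{ late}}w_jX_j(t),\qquad\sup_{j\text{ late}}d_j(t),\qquad g(t)-\frac{S(t)}{1-m}.$$

*Proof.* **Step 1: the first three quantities.** The process
$$\Theta(t)=\sum_jw_j\min(1,\tau_j/t)X_j(t/4)$$
is nonincreasing, with mean at most $h(t/4)\mathbb E\Psi(t)$. By (F2) it is negligible. Also, $\sum_jw_j(\zeta_j+B_j)^2$ has finite mean, so it is finite almost surely.

By (3) and (F1), the first quantity is at most $e^{-t/8}\sum_jw_jB_j+2\Theta(t)$. For large $t$, the second is at most $3\Theta(t)$. For late $j$, (3) gives $d_j(t)\le w_j(\zeta_j+B_j)=O(w_j^{1/2})=O(e^{-s/2})$.

In the same way,
$$e^{-t}\sum_{j\text{ early}}\bar\xi(t-\tau_j)=\sum_{j\text{ early}}w_jh(t-\tau_j)-e^{-t}N(s)=Zh(t)+\text{negligible},\tag{5}$$
since the error is at most $5h(t/4)\Psi(t)+Ze^{-t/2}$.

**Step 2: late vertices reproduce at their mean rate.** For an integer $i$ and $t\in[i,i+1]$, let
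$$\Sigma_i(t)=\sum_{j:\,\tau_j>i/2}(\xi_j-\bar\xi)(t-\tau_j).$$
The summands are martingale differences in $j$, and $\mathbb E\xi(x)^2\le2e^{2x}$. Hence
$$\mathbb E\Sigma_i(t)^2\le2e^{2t}\,\mathbb E\sum_{\tau_j>i/2}w_j^2=O(e^{3i/2}).$$
Divide $[i,i+1]$ into $\lceil e^{i/16}\rceil$ equal intervals. By Chebyshev's inequality, $|\Sigma_i|\le e^{15i/16}$ at all grid points, except with the summable probability $O(e^{-5i/16})$.

Both the sum of the $\xi_j$ and the sum of the $\bar\xi$ are nondecreasing in $t$, and the latter has derivative at most $Ze^t$. Interpolating between grid points gives, almost surely,
$$\sup_{t\in[i,i+1]}|\Sigma_i(t)|=O(e^{15i/16}).$$

**Step 3: a renewal equation.** Subtract (4) from $g(t)=e^{-t}+\sum_jd_j(t)$. Steps 1 and 2 and (5) give
$$g(t)=(\rho*g)(t)+S(t)-Zh(t)+\text{negligible}.$$
By (F1), $|\rho(t-y)-h(t)|\le2(1+y)h(t/4)/t$ for $0\le y\le t/2$. Also $\int_{t/2}^\infty g\le2\Psi(t)$. So $\int_0^{t/2}\rho(t-y)g(y)\,dy-Zh(t)$ is negligible. The term $Zh(t)$ therefore cancels, leaving
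$$g(t)=S(t)+\int_0^{t/2}\rho(x)g(t-x)\,dx+\text{negligible}.\tag{6}$$
Again by (F1),
$$\Big|\int_0^{t/2}\rho(x)S(t-x)\,dx-mS(t)\Big|\le2S(t/4)\int_0^\infty\rho(x)\min(1,x/t)\,dx,$$
which is negligible. So $S/(1-m)$ also satisfies (6). Apply (F3), path by path, to $\phi=|g-S/(1-m)|$ with each $b<a+\delta$. ∎

In particular, $g(t)\sim S(t)/(1-m)=t^{-a+o(1)}$ almost surely. This is the first claim of Theorem 3(d).

We now pass to discrete time. Put $t=\log n$. Since $g(\tau_n)=nw_n$, we have $\tau_n=t+O(\log t)$. By (F1),
$$\sum_jw_j|X_j(\tau_n)-X_j(t)|=|S(\tau_n)-S(t)|$$
is negligible. Since $\deg_n(j)/n=d_j(\tau_n)/g(\tau_n)$, Proposition 6 gives, almost surely,
$$nw_n\sim\frac{S(\log n)}{1-m},\tag{7}$$
$$\sup_j\Big|\frac{\deg_n(j)}n-(1-m)\frac{w_jX_j(t)}{S(t)}\Big|\le t^{-\delta+o(1)}.\tag{8}$$
The bound (8) also holds with the supremum replaced by the sum over all $j$ with $\tau_j\le t/3$.

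## 5. Proof of Theorem 3(a), (c) and (d)

The birth times determine $S$ through its definition, and $S$ determines the birth times through (7). We combine these two relations to find $S(t)$.

By (F1) and Lemma 5, $S(t+y)/S(t)\to1$ almost surely, locally uniformly in $y$. So (7) shows that $(w_j)$ is almost surely regularly varying with index $-1$. By Potter's bounds there is a finite random $C$ with
$$C^{-1}(j/i)^{3/4}\le w_i/w_j\le C(j/i)^2\qquad(i\le j).\tag{9}$$
Let $G_j=\sum_{i\ge j}w_i$. By Karamata's theorem and (7), almost surely $G_j$ is slowly varying, and
$$\frac{G_j}{jw_j}\to\infty,\qquad G_j\sim\frac1{1-m}\int_{\log j}^\infty S(y)\,dy.\tag{10}$$
For copies $\chi_j$ of a variable $\chi\ge0$ and any $\ell,r\ge1$, subadditivity of $x\mapsto x^{1/4}$ gives
$$\mathbb E\Big[\Big(\sum_{j\le\ell}(r/j)^2\chi_j\Big)^{1/4}\Big]\le2\sqrt{\ell r}\ \mathbb E[\chi^{1/4}].\tag{11}$$

Let $J=J(t)=\lceil1/h(t)\rceil$. This is the scale of labels identified in [7]. We write $\approx$ when the ratio of the two sides tends to 1 in probability.

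**Lemma 7.** *Let $\chi_t\ge0$ be functions of a life. Suppose that $\mathbb E\chi_t\sim c\,h(t)$, and that $\mathbb E[\chi_t^{1/4}]+\mathbb E[\chi_t^p]=O(h(t))$ for some $p\in(1,2]$. Then*
$$\sup_{J\le\ell\le\infty}\Big|\sum_{j<\ell}w_j\chi_t(\omega_j)-c\,h(t)(G_J-G_\ell)\Big|=o_{\mathbb P}\big(h(t)G_J\big).$$

*Proof.* By (10), $h(t)G_J/w_J\to\infty$. By (9) and (11), the terms $j<J$ contribute $O_{\mathbb P}(w_J)$, so we may ignore them.

For $j\ge J$, put $v_j=w_j/w_J\le1$ and $K_j=K+h(t)\sum_{i=J}^jv_i$, where $K=K_{J-1}$ is a large constant. Both are $\mathcal F_{j-1}$-measurable. Consider the martingale
$$M_\ell=\sum_{j=J}^\ell\frac{v_j\,(\chi_t(\omega_j)-\mathbb E\chi_t)}{K_j}.$$
Burkholder's inequality and $v_j^p\le v_j$ give
$$\mathbb E\sup_\ell|M_\ell|^p\le C'\,\mathbb E\sum_{j\ge J}\frac{K_j-K_{j-1}}{K_j^p}\le C''K^{1-p},$$
with constants independent of $K$ and of large $t$. Summation by parts gives
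$$\sup_\ell\Big|\sum_{j=J}^\ell w_j(\chi_t(\omega_j)-\mathbb E\chi_t)\Big|\le2\big(Kw_J+h(t)G_J\big)\sup_\ell|M_\ell| .$$
Divide by $h(t)G_J$, let $t\to\infty$, and then let $K\to\infty$. ∎

We apply the lemma to two functions. The first is $\chi_t=\zeta e^{-\eta t}$. It has $c=1$, and each of its positive moments is $O(h(t))$.

The second is $\chi_t=\zeta e^{-\eta t}/(\eta t)$. For $0<r<a$, Potter's bounds give
$$\mathbb E\Big[\Big(\frac{e^{-\eta t}}{\eta t}\Big)^r\Big]=\frac1{\Gamma(r)}\int_0^\infty z^{r-1}h((r+z)t)\,dz=O(h(t)).$$
The case $r=1$ shows that $c=1/(a-1)$. We obtain
$$S(t)\approx h(t)G_J,\qquad\int_t^\infty S(y)\,dy\approx\frac{t\,h(t)G_J}{a-1}.\tag{12}$$
The unknown factor $G_J$ cancels in the ratio, so $\int_t^\infty S\approx tS(t)/(a-1)$. Insert this in (10) and use (7):
$$G_j\approx\frac{jw_j\log j}{a-1}.\tag{13}$$
Since $Jh(t)\to1$ and $\log J\sim a\log t$, we conclude that
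$$S(t)\approx\frac a{a-1}\,w_J\log t.\tag{14}$$

**Proof of (d).** By (12), $g(t)\approx h(t)G_J/(1-m)$. By (7), $Jw_J\sim S(\log J)/(1-m)\sim g(\sigma(t))$. Now apply (13) with $j=J$.

**Proof of (a).** Let $t=\log n$ and $\Pi_j=(w_j/w_J)X_j(t)$. By (8) and (14),
$$\frac{\log\log n}n\deg_n(j)=(\kappa+o_{\mathbb P}(1))\,\Pi_j+o(1),$$
uniformly in $j$. It remains to show that the largest $\Pi_j$ converge to $1/P_1,1/P_2,\dots$. This step corresponds to the Poisson limit in [7], and we include a short proof.

Let $\Pi'_j=(J/j)X_j(t)$ and fix $z>0$. Put
$$\epsilon_t=\mathbb E\min(1,JX_1(t)/z)\le(J/z)^{1/4}\,\mathbb E[X_1(t)^{1/4}]\to0 .$$
Then $\sup_j\mathbb P(\Pi'_j>z)\le\epsilon_t$. The sum $\sum_j\mathbb P(\Pi'_j>z)$ differs from $Jh(t)/z$ by at most $\epsilon_t$, so it tends to $1/z$. The $\Pi'_j$ are independent. They therefore converge on $(0,\infty]$ to the Poisson process of intensity $z^{-2}dz$, whose points are $1/P_i$.

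For $\varepsilon J\le j\le J/\varepsilon$, regular variation gives $\Pi_j/\Pi'_j\to1$ uniformly. For $j<\varepsilon J$, both variables are at most a random constant times $(J/j)^2X_j(t)$. By (11), the sum of these terms has $\frac14$-th moment $O(\sqrt\varepsilon)$. For $j>J/\varepsilon$, both are at most a random constant times $(J/j)^{3/4}X_j(t)$, and
$$\mathbb E\sum_{j>J/\varepsilon}(J/j)^{3/2}X_j(t)^2=O(\sqrt\varepsilon).$$
Hence $\sup_j|\Pi_j-\Pi'_j|\to0$ in probability, which proves (a).

**Proof of (c).** Again let $t=\log n$. Since $\mathbb P(\eta t\le u)/h(t)\to u^a/\Gamma(a+1)$, Lemma 7 applies to $\chi_t=\zeta e^{-\eta t}\mathbf 1\{\eta t\le x\}$ with
$$c=\int_0^x\frac{u^{a-1}e^{-u}}{\Gamma(a)}\,du .$$

First let $y<\infty$ and $\ell=\lfloor t^{ay}\rfloor+1$, so that $\log\ell/\log J\to y$. The function $G_{J(\cdot)}$ is slowly varying, so (10) and (12) give $G_\ell/G_J\to y^{1-a}$ in probability. Thus
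$$\frac1{S(t)}\sum_{j<\ell}w_j\chi_t(\omega_j)\xrightarrow{\ \mathbb P\ }c\,(1-y^{1-a}).$$
Eventually every $j<\ell$ has $\tau_j\le t/3$, so the summed form of (8) gives the claim.

For $y=\infty$ and $x<\infty$, take $\ell=\infty$. We must also discard the vertices with $\tau_j>t/3$. By (3), their contribution to either normalised sum is at most
$$t^{a+o(1)}\sum_jw_j(\zeta_j+B_j)\,\mathbf 1\{\tau_j>t/3,\ \eta_j\le x/t\}.$$
The sum here has mean $O(h(t)\mathbb E\Psi(t))\le t^{-a-\delta+o(1)}$. So this contribution tends to zero in probability. ∎

## 6. Proof of Theorem 3(b)

The bound $\limsup\Delta_n/n\le1-m$ is immediate from (8). For the lower bound, we find infinitely many times at which a single term dominates $S$.

For large $j$, choose an integer $n_j$ so that $t_j=\log n_j$ satisfies
$$h(t_j)\sim\frac1{j\log j\log\log j}.$$
Then $\sum_jh(t_j)=\infty$.

Let $A_j=\sum_ke^{-T_k(\omega_j)}$, so that $\mathbb E[A_j\mid F_j]=F_j/\eta_j$. Let $D_j$ be the sum of $w_i$ over those $i\ge j$ whose parent has label less than $j$. Then $D_j$ is $\mathcal F_{j-1}$-measurable, and $G_j=D_j+\sum_{i\ge j}w_iA_i$. Hence
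$$D_j\le G_j,\qquad\mathbb E[G_j\mid\mathcal F_{j-1}]=\frac{D_j}{1-m},\qquad D_{j+1}\le D_j+w_jA_j.\tag{15}$$

Fix $\varepsilon>0$. Call $j$ *ready* if
$$h(t_j)D_j\le\varepsilon w_j\quad\text{and}\quad\sum_{i<j}w_iX_i(t_j)\le\varepsilon w_j.$$
This event belongs to $\mathcal F_{j-1}$, and its probability tends to 1. For the first inequality, use (13) and (15). For the second, use (9) and (11) with $\ell=r=j$, noting that $jh(t_j)\to0$.

Call $j$ *lucky* if
$$\frac1{2t_j}<\eta_j\le\frac1{t_j},\qquad\zeta_j\ge1,\qquad h(t_j)A_j\le\varepsilon.$$
This event depends only on $\omega_j$. Given the first condition, the second has probability $1/e$, and the third fails with probability at most $2t_jh(t_j)/\varepsilon\to0$. So $p_j:=\mathbb P(j\text{ lucky})\asymp h(t_j)$, and $\sum p_j=\infty$.

The ratio $\sum_{j\le\ell}p_j\mathbf 1\{j\text{ ready}\}\big/\sum_{j\le\ell}p_j$ tends to 1 in $L^1$. So $\sum_jp_j\mathbf 1\{j\text{ ready}\}=\infty$ almost surely. By the conditional Borel–Cantelli lemma, infinitely many $j$ are both ready and lucky.

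For such $j$ we have $X_j(t_j)\ge1/e$, and (15) gives
$$\mathbb E\Big[\sum_{i>j}w_iX_i(t_j)\ \Big|\ \mathcal F_j\Big]=\frac{h(t_j)D_{j+1}}{1-m}\le\frac{2\varepsilon w_j}{1-m}.$$
By Markov's inequality, the event
$$E_j=\Big\{\sum_{i\ne j}w_iX_i(t_j)\le\frac{5e\varepsilon}{1-m}\,w_jX_j(t_j)\Big\}$$
then has probability at least $\frac12$ given $\mathcal F_j$.

So for every $\ell$, almost surely $\mathbb P(\bigcup_{i\ge\ell}E_i\mid\mathcal F_j)\ge\frac12$ for infinitely many $j$. By Lévy's zero–one law, $\bigcup_{i\ge\ell}E_i$ has probability 1. Thus $E_j$ occurs infinitely often almost surely, and (8) yields
$$\limsup_j\frac{\Delta_{n_j}}{n_j}\ge\frac{1-m}{1+5e\varepsilon/(1-m)}.$$
Let $\varepsilon\to0$. ∎
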